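# Applicative bisimulation up to context is sound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether Abramsky's applicative bisimulation may be used up to context has been an open problem since the 1990s. We prove that it may, in both the lazy and the call-by-value λ-calculus. The call-by-value result is an instance of a theorem for calculi with graded modalities, recursive types and algebraic effects: under two continuity conditions, congruence of applicative similarity implies soundness of simulation up to evaluation, context and similarity. The theorem applies to the modal applicative similarity of Dal Lago and Gavazzo and to probabilistic applicative similarity.

## 1. The problem and the results

Consider the untyped λ-calculus with lazy or call-by-value evaluation $\Downarrow$. An *argument* is a closed term in the first case and a closed value in the second. For a relation $S$, let $F(S)$ consist of the pairs $(M,N)$ of closed terms such that

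> if $M\Downarrow\lambda x.M'$, then $N\Downarrow\lambda x.N'$ and $M'[P/x]\;S\;N'[P/x]$ for every argument $P$.

Applicative similarity $\lesssim$ is the greatest fixed point of $F$, and bisimilarity is ${\lesssim}\cap{\gtrsim}$ [Abr90].

For a relation $R$ on closed terms, let $R^\circ$ relate two terms when all their closed instances by arguments are in $R$. Let $R^C$ be the least relation that contains $R^\circ$ and the pairs $(x,x)$ and is closed under application and abstraction. Contexts may thus have many holes and may capture variables.

**Theorem A.** *In both the lazy and the call-by-value λ-calculus, $R\subseteq F(R^C)$ implies $R\subseteq{\lesssim}$. Hence every applicative bisimulation up to context is contained in applicative bisimilarity.*

Theorem B, stated in §3.1, extends the call-by-value case to modalities and effects, and to a stronger up-to technique.

**Previous results.** Applicative similarity is a precongruence [Abr90, How96, Pit11]. This has been extended to algebraic effects [DGL17], to graded modalities and distances [DG21], and to a fibrational setting [Urb25]. Congruence allows a context to be removed only from terms already known to be similar.

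For use inside a coinductive proof, only restricted forms of up-to-context were known for applicative bisimulation [Las98a, Las98b]. Madiot, Pous and Sangiorgi record that "the soundness of up-to-context is still an open problem" [MPS21, §1], and I know of no later solution. The technique is available if one changes the bisimulation game. Logical and environmental bisimulations test functions on *related* arguments [SKS07, KM14, MPS21]. Normal-form bisimulations give a finer equivalence [Las99, BLP19]. Theorem A keeps Abramsky's game and puts no condition on $R$.

**The idea.** Suppose $\lambda x.M\;R\;\lambda x.N$ and $P\;R^C\,Q$. The hypothesis gives only
$$M[P/x]\;R^C\;N[P/x]\;R^C\;N[Q/x].$$
But $R^C$ is not transitive, and nothing bounds the evaluation of the middle term. We instead apply the hypothesis to a third argument, obtained by normalisation, and use measures in which normal arguments are cheap.

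The tools are classical: Böhm's tupling and Hyland–Wadsworth labels [Bar84], non-idempotent intersection types [dC18, BKV17], Tait's computability method [Tai67], and syntactic projections and continuity [MST96].

## 2. The lazy calculus

In this section $\to$ is weak head reduction, also on open terms. A *whnf* is an abstraction or a *neutral* term $xM_1\cdots M_m$. By standardisation, convergence of closed terms is invariant under β-conversion. We write $\Omega$ for $(\lambda x.xx)(\lambda x.xx)$.

### 2.1 A greatest candidate

Put $\mathrm{App}(S)=\{(M_1M_2,N_1N_2): M_1\,S\,N_1,\ M_2\,S\,N_2\}$. Let $G$ be the greatest relation on closed terms with
$$G=F(G)\cup \mathrm{App}(G).$$

Suppose $R\subseteq F(R^C)\cup\mathrm{App}(R^C)$, and let $S$ consist of the closed pairs of $R^C$. A pair in $S$ lies in $R$, or lies in $\mathrm{App}(S)$, or is a pair of abstractions with $R^C$-related bodies. In the last case it lies in $F(S)$, since substituting the same closed term on both sides preserves $R^C$. Thus $S\subseteq G$.

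It therefore suffices to prove $G\subseteq{\lesssim}$. Taking $R=G$ above gives the first of the following facts. The others are immediate.

- **(G1)** $G$ is reflexive and closed under contexts.
- **(G2)** Membership in $F(G)$ is invariant under weak head reduction and expansion of either side.
- **(G3)** A pair in $G$ with an abstraction on either side is in $F(G)$.
- **(G4)** Every pair in $G$ has the form $(HM_1\cdots M_k,\ H'N_1\cdots N_k)$ with $k\ge0$, $(H,H')\in F(G)$ and $M_i\,G\,N_i$.

### 2.2 Generic arguments

Enumerate the variables as $x_1,x_2,\dots$. Let $T_a=\lambda u_1\dots u_a z.\,z u_1\cdots u_a$, and let $M\{k\}$ be $M$ with $T_{ik}$ substituted for each free $x_i$.

Write $M\,\mathbf G\,N$ if $M\{k\}\,G\,N\{k\}$ for infinitely many $k$. Define $\mathbf F\subseteq\mathbf G$ in the same way from $F(G)$. For a whnf $U$, let $U\cdot y$ be $M[y/x]$ if $U=\lambda x.M$, and $Uy$ if $U$ is neutral.

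**Lemma 1.**

(a) *If $M\,\mathbf G\,N$, then $M\,\mathbf F\,N$ or $(M,N)\in\mathrm{App}(\mathbf G)$.*

(b) *If $M\,\mathbf F\,N$ and $M$ has whnf $U$, then $N$ has a whnf $U'$, and $U\,\mathbf F\,U'$. Moreover $U\cdot y\;\mathbf G\;U'\cdot y$ for every variable $y$, and this pair is in $\mathbf F$ if $U$ is neutral.*

(c) *If $xM_1\cdots M_m\;\mathbf F\;yN_1\cdots N_n$, then $x=y$, $m=n$, and $M_i\,\mathbf G\,N_i$ for all $i$.*

*Proof.* (a) One of the two alternatives defining $G$ occurs for infinitely many $k$. Also, $M\{k\}$ is an application only if $M$ is, and likewise for $N$.

(b) The term $U\{k\}$ converges for large $k$, so some $N\{k\}$ converges. An infinite weak head reduction of $N$ would instantiate to one of $N\{k\}$. So $N$ has a whnf $U'$, and $U\,\mathbf F\,U'$ by (G2).

For large $k$, evaluate $U\{k\}$ and substitute $y\{k\}$ in the body of the result. If $U$ is an abstraction, this gives $(U\cdot y)\{k\}$. If $U$ is neutral, it gives an abstraction to which $(U\cdot y)\{k\}$ reduces. The same holds for $U'$, and the two results are in $G$ for infinitely many $k$. If either whnf is neutral, conclude by (G3) and (G2).

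(c) Take a large $k$ for which the instances are in $F(G)$, and let $x\{k\}=T_a$ and $y\{k\}=T_b$. The instances evaluate to terms with $p=a-m+1$ and $q=b-n+1$ leading abstractions. In each, the last of these binds the head variable.

By (G3), while one side is an abstraction and the left side converges, the right side converges, and we may feed both the same argument and remain in $G$.

If $p>q$, feed $\Omega$ in each of $q$ rounds. If $p<q$, do the same, except that in round $p$ we feed $\lambda v_1\dots v_{a+q}.\Omega$. In both cases we reach a pair in $G$ with an abstraction on the left and a term headed by $\Omega$ on the right. This contradicts (G3). So $p=q$ for infinitely many $k$, which forces $x=y$ and $m=n$.

Now fix $i\le m$. Feed $\Omega$ for $p-1$ rounds, and then $Z=\lambda v_1\dots v_{a+1}.v_i$. This gives
$$ZL_1\cdots L_a\;G\;ZL'_1\cdots L'_a,\qquad L_i=M_i\{k\},\quad L'_i=N_i\{k\}.$$
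By (G4) there is $j\le a$ such that $(ZL_1\cdots L_j,\,ZL_1'\cdots L_j')\in F(G)$ and $L_l\,G\,L_l'$ for all $l>j$. If $i>j$, we have $L_i\,G\,L_i'$. Otherwise we obtain it by feeding this pair $a+1-j$ further arguments. ∎

### 2.3 Types and two measures

Types are $\tau::=\star\mid\mu\to\tau$, where $\mu$ is a finite multiset of types. Put $|\star|=1$ and $|\mu\to\tau|=1+|\mu|+|\tau|$, where $|\mu|=\sum_{\sigma\in\mu}|\sigma|$. Contexts assign multisets to variables, almost all empty. The rules are:

$$
\frac{}{x:[\tau]\vdash x:\tau}\,(\mathrm{var})\qquad
\frac{\Gamma,x:\mu\vdash M:\tau}{\Gamma\vdash\lambda x.M:\mu\to\tau}\,(\mathrm{abs})\qquad
\frac{}{\vdash\lambda x.M:\star}\,(\mathrm{stop})
$$
$$
\frac{\Gamma\vdash M:[\sigma_1,\dots,\sigma_n]\to\tau\qquad \Gamma_i\vdash N:\sigma_i\quad(1\le i\le n)}{\Gamma+\sum_i\Gamma_i\vdash MN:\tau}\,(\mathrm{app})
$$

A variable that is not free in the subject receives the empty multiset.

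The *size* of a derivation is its number of rules plus the sum of $|\tau|$ over its (var) axioms. An (app) rule is *active* if its function part $M:\mu\to\tau$ is not neutral, and it then has weight $1+|\mu|$. The *weight* of a derivation is the total weight of its active rules.

**Lemma 2.**

(a) *β-conversion of the subject preserves derivable judgements and the number of (stop) leaves.*

(b) *A weak head step strictly decreases both size and weight.*

(c) *Given finitely many derivations for one term, the term can be β-reduced until all of them have weight $0$.*

*Proof.* We use the standard linear substitution property of these systems [dC18, BKV17]. A derivation for $(\lambda x.M)N$ with $x:\mu$ has one axiom for $x$, and one derivation for $N$, for each element of $\mu$. Grafting the latter onto the former types $M[N/x]$. By induction on $M$, every derivation for $M[N/x]$ arises in this way.

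This proves (a), and shows that contracting a typed redex decreases size. Contracting an untyped redex leaves size unchanged. A head redex is always typed.

In a weak head step, the contracted rule, of weight $1+|\mu|$, disappears. A rule becomes active only if its function part had head variable $x$. For an axiom $x:\sigma$ with $\sigma=\nu_1\to\dots\to\nu_r\to\star$, such rules have total weight at most $\sum_i(1+|\nu_i|)<|\sigma|$. The total gain is therefore at most $|\mu|$. This proves (b).

A derivation of positive weight contains a typed redex. Contracting it decreases the total size of the family. This proves (c). ∎

In particular, typable terms have whnfs. A closed convergent term has a derivation of type $\star$ with exactly one (stop).

### 2.4 Transferring types along G

A similar term need not have the same types, because it may converge sooner. The next definition records this possibility.

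Define sets of closed terms $\mathcal E(\tau)\subseteq\mathcal V(\tau)$. Let $\mathcal V(\star)$ contain all closed terms, and $\mathcal E(\star)$ the convergent ones. Put
$$
\begin{aligned}
\mathcal V(\mu)&=\textstyle\bigcap_{\sigma\in\mu}\mathcal V(\sigma),\qquad
\mathcal E(\mu)=\mathcal V(\mu)\cap\bigcup_{\sigma\in\mu}\mathcal E(\sigma),\\
\mathcal V(\mu\to\tau)&=\{P: P\,\mathcal V(\mu)\subseteq\mathcal V(\tau)\text{ and }P\,\mathcal E(\mu)\subseteq\mathcal E(\tau)\},\\
\mathcal E(\mu\to\tau)&=\{P: P\,\mathcal V(\mu)\subseteq\mathcal E(\tau)\}.
\end{aligned}
$$
For a substitution $\gamma$ of closed terms, write $\gamma\in\mathcal V(\Gamma)$ if $\gamma(x)\in\mathcal V(\Gamma(x))$ for all $x$. Write $\gamma\in\mathcal E(\Gamma)$ if, in addition, $\gamma(x)\in\mathcal E(\Gamma(x))$ for some $x$.

Call a judgement $\Gamma\vdash N:\tau$, derivable or not:

- *valid* if $\gamma\in\mathcal V(\Gamma)$ implies $N\gamma\in\mathcal V(\tau)$, and $\gamma\in\mathcal E(\Gamma)$ implies $N\gamma\in\mathcal E(\tau)$;
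- *early* if $\gamma\in\mathcal V(\Gamma)$ implies $N\gamma\in\mathcal E(\tau)$;
- *good* if it is early or has a derivation without (stop).

Let (ext) be the rule that infers $\Gamma\vdash N:\mu\to\tau$ from $\Gamma,y:\mu\vdash Ny:\tau$, for fresh $y$.

**Lemma 3.** *Good judgements are valid. Both classes are closed under (var), (app), (ext) and β-conversion. If all premises of (app) are valid and one is early, its conclusion is early.*

*Proof.* The sets $\mathcal V,\mathcal E$ are closed under β-conversion. By definition, (var) is valid, and (ext) preserves validity and earliness.

Consider (app) with valid premises and $\gamma\in\mathcal V(\Gamma+\sum\Gamma_i)$. Then $M\gamma\in\mathcal V(\mu\to\tau)$ and $N\gamma\in\mathcal V(\mu)$, so $(MN)\gamma\in\mathcal V(\tau)$. If $\gamma\in\mathcal E(\Gamma+\sum\Gamma_i)$, or if some premise is early, then $M\gamma\in\mathcal E(\mu\to\tau)$ or $N\gamma\in\mathcal E(\mu)$. Either gives $(MN)\gamma\in\mathcal E(\tau)$.

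Rule (abs) follows from β-conversion and (ext). So judgements derivable without (stop) are valid, and so are early ones.

It remains to see that (ext) preserves derivability without (stop). A derivation for $Ny$ ends in (app), and only the axioms for the argument contribute to the multiset of $y$. Its first premise is thus $\Gamma\vdash N:\mu\to\tau$. ∎

**Lemma 4 (transfer).** *Let $\mathcal D$ derive $\Gamma\vdash M:\tau$, and let $M\,\mathbf G\,N$. Then $\Gamma\vdash N:\tau$ is valid. It is good if $\mathcal D$ has no (stop).*

*Proof.* Induct on the size of $\mathcal D$, using Lemma 3 for the relevant class. If $(M,N)\in\mathrm{App}(\mathbf G)$, apply the induction hypothesis to the premises of $\mathcal D$.

Otherwise $M\,\mathbf F\,N$. Reduce $M$ to a whnf $U$, whose derivation $\mathcal D'$ is no larger. Let $U'$ be the whnf of $N$. There are three cases.

*$\mathcal D'$ is (stop).* Only validity of $\vdash N:\star$ is required, and this is trivial.

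*$\mathcal D'$ ends in (abs).* Its premise is $\Gamma,y:\mu\vdash U\cdot y:\tau'$ with $y$ fresh. We have $U\cdot y\;\mathbf G\;U'\cdot y=_\beta Ny$. Apply the induction hypothesis and (ext).

*$U=xM_1\cdots M_m$.* Write $\tau=\mu_1\to\dots\to\mu_r\to\star$. Using fresh variables, extend $\mathcal D'$ to a derivation of
$$\Gamma,\ \vec y:\vec\mu\ \vdash\ xM_1\cdots M_m\,y_1\cdots y_r:\star .$$
Repeated use of Lemma 1(b) gives a whnf $U''=_\beta N\vec y$ with $U\vec y\;\mathbf F\;U''$. By (ext), it suffices to treat the judgement $\Gamma,\vec y:\vec\mu\vdash U'':\star$.

If $U''$ is an abstraction, this judgement is early. Otherwise, by Lemma 1(c), $U''$ has head $x$ and its arguments are $\mathbf G$-related to those of $U\vec y$. Each derivation of an argument of $U\vec y$ is smaller than $\mathcal D$: it is a proper subderivation of $\mathcal D'$, or an axiom for some $y_l$ whose type is smaller than that of the head $x$. Apply the induction hypothesis to these derivations, then (var) and (app). ∎

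### 2.5 Convergence

**Lemma 5.** *If $M\,G\,N$ and $M$ converges, then $N$ converges.*

*Proof.* Induct on the weight of a derivation $\mathcal D$ of $\vdash M:\star$ with at most one (stop). Write $M=HM_1\cdots M_k$ and $N=H'N_1\cdots N_k$ as in (G4). If $k=0$, the claim follows from $(M,N)\in F(G)$.

Let $k\ge1$. Then $\mathcal D$ consists of a derivation of $\vdash H:\mu_1\to\dots\to\mu_k\to\star$, derivations of $\vdash M_i:\sigma$ for $\sigma\in\mu_i$, and $k$ further (app) rules. These $k$ rules are active, because $H$ is closed.

By Lemma 4, the corresponding judgements for $H'$ and the $N_i$ are valid. If one is early, then $\vdash N:\star$ is early, and $N$ converges. So assume none is early. Then each of these subderivations that has no (stop) has a counterpart without (stop) for $H'$ or $N_i$.

*Case 1: the derivation for $H$ has no (stop).* By Lemma 2(c), $H'$ β-reduces to a term with a derivation of the same type, of weight $0$ and without (stop). Being closed, this term is an abstraction $\lambda x.L$.

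Replacing $H$ by $\lambda x.L$ in $\mathcal D$ does not increase the weight. So $L[M_1/x]M_2\cdots M_k$ has a derivation of smaller weight, with at most one (stop). By (G1) it is $G$-related to $L[N_1/x]N_2\cdots N_k$. The latter converges by induction, and is β-equal to $N$.

*Case 2: the derivation for $H$ contains the (stop).* Then no argument derivation contains one. By Lemma 2(c), each $N_i$ β-reduces to a term $P_i$ that has derivations of weight $0$, without (stop), at all the types in $\mu_i$. Replacing each $M_i$ by $P_i$ in $\mathcal D$ does not increase the weight.

The typable term $H$ evaluates to some $\lambda x.L$. Since $(H,H')\in F(G)$, we have $H'\Downarrow\lambda x.L'$ and
$$L[P_1/x]P_2\cdots P_k\;\;G\;\;L'[P_1/x]P_2\cdots P_k.$$
The left side is a proper weak head reduct of $HP_1\cdots P_k$, so it has a derivation of smaller weight with one (stop). The right side converges by induction, and is β-equal to $N$. ∎

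By (G1), $M\,G\,N$ implies $MP\,G\,NP$. With Lemma 5, this shows that the closure of $G$ under β-conversion of closed terms on both sides is an applicative simulation. Hence $G\subseteq{\lesssim}$, and the lazy half of Theorem A is proved.

## 3. Call-by-value, with modalities and effects

### 3.1 Setting and statement

We follow [DG21]. *Grades* form a preordered semiring with least element $0$ and joins $j\vee1$. We fix a set of *types*, each having exactly one shape $\sigma\multimap\tau$ or $\Box_j\sigma$. Types may be recursive. We also fix a signature of finitary operations.

Terms are explicitly typed, but we omit the annotations:
$$
\begin{aligned}
\text{values}\quad v&::=x\mid\lambda x.t\mid[v],\\
\text{computations}\quad t&::=v\mid v\,v\mid\mathsf{let}\ x=t\ \mathsf{in}\ t\mid\mathsf{let}\ [x]=v\ \mathsf{in}\ t\mid\mathsf{op}(t_1,\dots,t_r).
\end{aligned}
$$
The typing rules are as follows.

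| Premises | Conclusion |
|---|---|
| none | $x:_1\tau\vdash x:\tau$ |
| $\Gamma,x:_1\sigma\vdash t:\tau$ | $\Gamma\vdash\lambda x.t:\sigma\multimap\tau$ |
| $\Gamma\vdash v:\sigma$ | $j\Gamma\vdash[v]:\Box_j\sigma$ |
| $\Gamma\vdash v:\sigma\multimap\tau$ and $\Gamma'\vdash v':\sigma$ | $\Gamma+\Gamma'\vdash vv':\tau$ |
| $\Gamma\vdash t:\sigma$ and $\Gamma',x:_j\sigma\vdash s:\tau$ | $(j\vee1)\Gamma+\Gamma'\vdash\mathsf{let}\ x=t\ \mathsf{in}\ s:\tau$ |
| $\Gamma\vdash v:\Box_j\sigma$ and $\Gamma',x:_{ij}\sigma\vdash s:\tau$ | $i\Gamma+\Gamma'\vdash\mathsf{let}\ [x]=v\ \mathsf{in}\ s:\tau$ |
| $\Gamma\vdash t_l:\tau$ for all $l$ | $\Gamma\vdash\mathsf{op}(\vec t\,):\tau$ |

In addition, a value is a computation, and contexts may be weakened by adding variables or increasing grades. We assume that each type has a closed term $\Omega$ that diverges without effects.

The reduction $\to$ contracts the three kinds of β-redex in contexts $E::=[\cdot]\mid\mathsf{let}\ x=E\ \mathsf{in}\ s$. A term $E[\mathsf{op}(\vec t\,)]$ branches into the terms $E[t_l]$. A closed computation thus has a possibly infinite evaluation tree $\mathrm{tree}(t)$. Its nodes are operations, and its other leaves are values or $\bot$. A *prefix* of a tree replaces some subtrees by $\bot$. We read finite trees as terms, with $\Omega$ for $\bot$.

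The proof also covers the following *plain* variant, which is the calculus of Theorem A. It has one grade and one type $U$, of shape $U\multimap U$. Arbitrary terms may be applied, $E::=[\cdot]\mid E\,t\mid v\,E$, and $\mathsf{let}\ x=t\ \mathsf{in}\ s$ abbreviates $(\lambda x.s)t$.

**Relations.** *Worlds* form a commutative preordered monoid $(W,\le,\bullet,\varepsilon)$ whose unit is least. A relation is now a family $S(w)$ increasing in $w$. The composite $S;S'$ relates $x$ to $z$ at $w$ if $x\,S(w_1)\,y\,S'(w_2)\,z$ for some $y$ and some $w_1\bullet w_2\le w$. We write $S^-$ for the converse, and $S^\circ$ for the extension to open terms by closed values.

A *lax extension* of a functor $T$ is a monotone map $\Phi$ on relations satisfying $\Phi S;\Phi S'\subseteq\Phi(S;S')$, $Tf\subseteq\Phi f$ and $(Tf)^-\subseteq\Phi(f^-)$. These laws give the standard *stability* equation
$$\Phi(f;S;g^-)=Tf;\Phi S;(Tg)^- .$$

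Fix a lax extension $\Phi$ of the tree functor, and lax extensions $\Delta_j$ of the identity functor. Let $S$ be a typed relation on closed values and, separately, on closed computations. Define $F(S)$ to relate at $w$:

- computations $t,s$, if $\mathrm{tree}(t)\;\Phi S(w)\;\mathrm{tree}(s)$;
- $\lambda x.t$ and $\lambda x.s$, if $t[P/x]\;S(w)\;s[P/x]$ for all closed values $P$ of the type of $x$;
- $[v]$ and $[v']$ of shape $\Box_j\sigma$, if $v\;\Delta_jS(w)\;v'$.

Similarity $\lesssim$ is the greatest fixed point of $F$.

A relation $S$ on open terms is *compatible* if it is closed under the relational versions of the typing rules. In these, a premise whose context is scaled by $g$ is taken in $\Delta_gS$, and the other premises are taken in $S$. For application and the two lets, the premises hold at $w_1,w_2$ and the conclusion at any $w\ge w_1\bullet w_2$. The other rules keep the world fixed.

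We assume:

- **(H1)** $u\;\Phi S(w)\;u'$ holds if and only if $u_0\;\Phi S(w)\;u'$ holds for every finite prefix $u_0$ of $u$.
- **(H2)** $\Phi$ and each $\Delta_j$ preserve intersections of decreasing sequences.
- **(H3)** $\lesssim^\circ$ is compatible.

**Theorem B.** *Assume (H1)–(H3). Let $R^\sharp$ be the least compatible relation that contains $R^\circ$ and satisfies $R^\sharp;{\lesssim^\circ}\subseteq R^\sharp$. If $R\subseteq F({\to^*};R^\sharp)$, then $R\subseteq{\lesssim}$.*

The hypotheses hold in the following cases.

1. *The plain calculus.* There is one world, there are no operations, and $\Delta$ is the identity. The lifting $\Phi S$ relates $\bot$ to everything, and relates values by $S$. Conditions (H1) and (H2) are immediate, and (H3) is Howe's theorem [How96, Pit11].

2. *The modal calculus of [DG21].* We take it with weakening, and with the eliminator `let fold` used in its Howe proof. We use the same $\Phi$ and any of that paper's masking, Kripke or $[0,\infty]$-scaling extensions. In each, $\Delta_1$ is the identity, so $\mu a.\tau$ can be given the shape $\Box_1\tau[\mu a.\tau/a]$. In each, $\Delta_jS(w)$ is either the total relation or $S(w')$, with the alternative and $w'$ depending only on $j,w$. This gives (H2). Condition (H3) is the congruence theorem [DG21, Theorem 1 and Appendix C].

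3. *The untyped calculus with fair probabilistic choice.* Here $u\;\Phi S\;u'$ means $\Pr_u(X)\le\Pr_{u'}(S[X])$ for all finite sets $X$ of values. Monotone convergence gives (H1). For finite $X$, the sets $S_m[X]$ decrease to $(\bigcap_mS_m)[X]$, which gives (H2). Condition (H3) is the precongruence theorem of [DGL17].

Write $t\le s$ for $t\lesssim^\circ(\varepsilon)\,s$, and $\simeq$ for the induced equivalence. Similarity is reflexive and transitive, so $\le$ may be composed on either side of $\lesssim(w)$. Stability gives $S(\varepsilon)\subseteq\Delta_jS(\varepsilon)$, so by (H3) all term constructors preserve $\le$. By (H1), $t\le s$ whenever $\mathrm{tree}(t)$ is a prefix of $\mathrm{tree}(s)$. In particular $\simeq$ validates the β-laws, associativity of let, and commutation of $E$ with operations.

We use two typing facts.

- If $\Gamma,x:_g\sigma\vdash t:\tau$ and $\Gamma'\vdash v:\sigma$, then $\Gamma+g\Gamma'\vdash t[v/x]:\tau$, by induction on the derivation. Hence evaluation preserves typing.
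- Every typing of $E[t]$ is a typing of $\mathsf{let}\ y=t\ \mathsf{in}\ E[y]$. Indeed, $E$ scales its hole by a product of grades $j\vee1$, and this product is at least $1$.

### 3.2 Projections and labels

Suppose a type unfolds to $\Box_{j_1}\cdots\Box_{j_r}(\sigma\multimap\tau)$. Write $\langle f\rangle$ for $f$ inside $r$ boxes. Write $\mathsf{match}\ x\ \mathsf{as}\ \langle f\rangle\ \mathsf{in}\ s$ for the corresponding $r$ nested box eliminations, or for $s[x/f]$ if $r=0$. If $s$ uses $f$ at grade $gj_1\cdots j_r$, the match uses $x$ at grade $g$.

A type that unfolds to infinitely many boxes is *void*. It has no closed values, and we define a match on it to be $\Omega$.

Define, by recursion on $n$,
$$
\begin{aligned}
B_0(x,s)&=\Omega,\\
B_{n+1}(x,s)&=\mathsf{match}\ x\ \mathsf{as}\ \langle f\rangle\ \mathsf{in}\ \pi_n\big(s[\langle\eta_nf\rangle/x]\big),\\
\eta_nf&=\lambda x.B_n(x,fx),\\
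\pi_nt&=\mathsf{let}\ y=t\ \mathsf{in}\ \mathsf{match}\ y\ \mathsf{as}\ \langle f\rangle\ \mathsf{in}\ \langle\eta_nf\rangle .
\end{aligned}
$$
For a value $v=\langle\varphi\rangle$, put $\mathrm{tr}_nv=\langle\eta_n\varphi\rangle$. By induction on $n$ and the substitution property, these constructions preserve typings, including grades.

**Lemma 6.** *We have $\mathrm{tr}_nv\le v$ and $\mathrm{tr}_m\mathrm{tr}_nv\simeq\mathrm{tr}_{\min(m,n)}v$. The same laws hold for $\pi_n$ on computations.*

*Proof.* Since $\pi_nv\simeq\mathrm{tr}_nv$, the laws for $\pi$ follow from those for $\mathrm{tr}$ at the same indices, by associativity and compatibility of let. For $\mathrm{tr}$, induct on the indices. An index $0$ gives an everywhere divergent function. For positive indices, apply both sides to a closed value and use $(\eta_{n+1}\varphi)v\simeq\pi_n(\varphi(\mathrm{tr}_nv))$. ∎

A *labelled term* has a natural number on every binder. It may also contain two new forms of computation:

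- $\lceil t\rceil_n$;
- *calls* $f^nv$, where $f$ is an *atom*, that is, a free variable of arrow type that occurs only in calls.

The index $n$ counts as a label in both. A labelled term is *closed* if its only free variables are atoms. A closed value $v=\langle\lambda^kx.t\rangle$ has *rank* $k$, and $v{\restriction}n$ is obtained by replacing this one label by $\min(k,n)$.

The *erasure* $|a|$ drops all labels and all brackets $\lceil\cdot\rceil$. A labelled term is typed as its erasure is. The *realisation* $[\![a]\!]$ is the ordinary term obtained by replacing, throughout $a$:

- the body $s$ of a binder for $x$ with label $n$ by $B_n(x,s)$;
- $\lceil t\rceil_n$ by $\pi_nt$;
- $f^nv$ by $(\eta_nf)v$.

For an ordinary term $t$, let $t^m$ be $t$ with every binder labelled $m$.

Realisation commutes with substitution. By Lemma 6, it is monotone in the labels and satisfies
$$[\![a]\!]\le|a|,\qquad[\![v{\restriction}n]\!]\simeq\mathrm{tr}_n[\![v]\!].$$

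Labelled evaluation $\leadsto$ applies the following rules in evaluation contexts, which now include $\lceil E\rceil_n$.

1. $(\lambda^{n+1}x.t)v\leadsto\lceil t[(v{\restriction}n)/x]\rceil_n$. The redexes $\mathsf{let}^{n+1}\,x=v\ \mathsf{in}\ t$ and $\mathsf{let}^{n+1}\,[x]=[v]\ \mathsf{in}\ t$ have the same contractum.
2. $\lceil v\rceil_n\leadsto v{\restriction}n$.
3. $\mathsf{op}(\vec t\,)\leadsto t_l$, for each $l$.
4. $f^{n+1}v\leadsto p$, for each closed value $p$ all of whose labels are at most $n$.

A β-redex or call with label $0$ is *stuck*. A term stuck at one realises to a term $\simeq\Omega$. Steps 1 and 2 preserve realisation up to $\simeq$. Step 1 erases to a reduction step, and step 2 to an equality.

### 3.3 Descent

For closed labelled terms, not necessarily typed, write $a\succ b$ in each of the following cases:

- **(D1)** $a\leadsto b$.
- **(D2)** $b$ is an immediate subterm of $a$ that is not the body of a binder.
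- **(D3)** The root of $a$ binds $x$ in a body $t$ and has label $n+1$, and $b=t[p/x]$ for a closed value $p$ *all* of whose labels are at most $n$.

These are the three moves of a proof up to context: evaluate, remove a context, and supply an argument.

**Lemma 7 (descent).** *There is no infinite $\succ$-chain.*

*Proof.* Call a term *finite* if no infinite chain starts from it. Define *computable* values by induction on rank. Values of rank $0$ are computable. A value $\langle\lambda^{n+1}x.t\rangle$ is computable if, for every computable $v$ of rank at most $n$:

- $t[v/x]$ is finite, and
- $v'{\restriction}n$ is computable for every value $v'$ with $t[v/x]\leadsto^*v'$.

Since $(v'{\restriction}n){\restriction}m=v'{\restriction}m$ for $m\le n$, induction on rank gives:

(i) If $v$ is computable, so is every $v{\restriction}m$.

Call a term *$N$-reducible* if it is finite and all values it evaluates to are computable of rank at most $N$. We prove the following by induction on $N$. It implies the lemma.

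$(*)$ If all labels of $t$ are at most $N$, then every closed instance of $t$ by computable values of rank at most $N$ is $N$-reducible.

By the induction hypothesis, closed values with all labels below $N$ are finite and computable. This has three consequences.

(ii) *A computable value of rank at most $N$ is finite.* A chain from it removes its boxes and then passes to some $t[p/x]$ by (D3). Here $p$ is computable and of the required rank, so $t[p/x]$ is finite.

(iii) *Let $n\le N$, let $b$ be finite, and let $v{\restriction}n$ be computable whenever $b\leadsto^*v$. Then $\lceil b\rceil_n$ is $N$-reducible.* A chain from it makes finitely many steps inside $b$. It then passes to a reduct of $b$ or to some $v{\restriction}n$, and the latter is finite by (ii).

(iv) *If $\lambda^kx.s$ and $v$ are computable and $1\le k\le N$, the contractum of $(\lambda^kx.s)v$ is $N$-reducible.* This follows from (i) and (iii).

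Now prove $(*)$ by induction on $t$.

- A variable is covered by (ii).
- An instance of $\lambda^kx.s$ is computable by the hypothesis for $s$ and (i). A box around a computable value is computable. Both are finite by (ii).
- For $\lceil s\rceil_n$, use (i) and (iii).
- The successors of an operation are its arguments.
- The successors of a call are its argument and values with all labels below $N$.
- A chain from an application or a let makes finitely many evaluation steps inside the subterms of (D2). It then passes to a reduct of one of them, to a (D3)-successor, or to a contractum. The first two are finite by the induction hypothesis, since the values $p$ in (D3) are computable. The contractum is $N$-reducible by (iv). For a let with label $k$ and body $s$, we apply (iv) to the instance of $\lambda^kx.s$, which is computable as above. ∎

### 3.4 Arguments with small labels

Lowering the rank of a value leaves its inner labels large, so the result cannot be used in (D3). The next lemma replaces it by an equivalent normal form that can.

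**Lemma 8.** *Let $v$ be a typed closed labelled value without atoms. For every $N$ there is an ordinary closed value $q$ of the same type with*
$$q\simeq[\![q^N]\!]\simeq\mathrm{tr}_N[\![v]\!].$$

*Proof.* Fix $N$. Say that $q$ *defines* a typed term $r$ if $q$ has the same context and type, is a value if $r$ is, and satisfies $q\simeq[\![q^N]\!]\simeq r$.

Let $a$ be a typed closed labelled term whose calls have labels at most $N$. We prove by $\succ$-induction:

(a) If $a$ is a value and $n\le N$, then $\mathrm{tr}_n[\![a]\!]$ is definable.

(b) If $n<N$, then $\pi_n[\![a]\!]$ is definable.

For an atom $f$, put $\chi_l(f)=\langle\lambda^lx.f^lx\rangle$. All its labels equal $l$, and $[\![\chi_l(f)]\!]\simeq\langle\eta_lf\rangle$. The terms constructed below are well typed by the two typing facts of §3.1 and the typing of match.

For (a), let $a=\langle\lambda^kx.t\rangle$. If $\min(k,n)=0$ or $x$ has void type, take $q=\langle\lambda x.\Omega\rangle$.

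Otherwise let $\min(k,n)=l+1$, and put $b=t[\chi_l(f)/x]$ with $f$ fresh. Then $a\succ^+b$ and $l<N$, so some $c$ defines $\pi_l[\![b]\!]$. Take
$$q=\langle\lambda x.\ \mathsf{match}\ x\ \mathsf{as}\ \langle f\rangle\ \mathsf{in}\ c\rangle .$$
Then $q\simeq\langle\lambda x.B_{l+1}(x,[\![t]\!])\rangle\simeq\mathrm{tr}_n[\![a]\!]$.

Labelling the displayed binders by $N$ only applies $\eta_{N-1}$ to $f$ and $\pi_{N-1}$ to the result. By Lemma 6 this has no effect, because $c\simeq\pi_l([\![t]\!][\langle\eta_lf\rangle/x])$ and $l\le N-1$. Together with $[\![c^N]\!]\simeq c$, this gives $[\![q^N]\!]\simeq q$.

For (b), there are five cases.

- If $a$ is a value, use (a).
- If $a$ is stuck, take $\Omega$.
- If $a$ makes a step of kind 1 or 2, use the induction hypothesis.
- If $a=E[\mathsf{op}(\vec t\,)]$, apply $\mathsf{op}$ to terms defining the $\pi_n[\![E[t_l]]\!]$.
- Otherwise $a=E[f^{l+1}v]$ with $l<N$.

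In the last case, $a\succ^+v$ and $a\succ E[\chi_l(g)]$ for fresh $g$. Let $q_1$ define $\mathrm{tr}_l[\![v]\!]$, and let $q_2$ define $\pi_n[\![E[\chi_l(g)]]\!]$. Take
$$q=\mathsf{let}\ y=f\,q_1\ \mathsf{in}\ \mathsf{match}\ y\ \mathsf{as}\ \langle g\rangle\ \mathsf{in}\ q_2 .$$
If $y$ has void type, the match is $\Omega$ and $q_2$ is not needed. Unfolding $\eta_{l+1}f$ and reassociating gives $q\simeq\pi_n[\![a]\!]$. As before, labelling the displayed binders by $N$ has no effect, since $l,n\le N-1$. ∎

### 3.5 Continuity

**Lemma 9.** *Let $t,s$ be closed computations or closed values. If $[\![t^m]\!]\lesssim(w)\,s$ for all $m$, then $t\lesssim(w)\,s$.*

*Proof.* Write $t\,L_m(w)\,s$ for $[\![t^m]\!]\lesssim(w)\,s$. The relations $L_m$ decrease. Let $L$ be their intersection.

Suppose $t\,L(w)\,s$ for computations. Let $u$ be a finite prefix of $\mathrm{tree}(t)$, produced within $k$ reduction steps on each branch.

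A labelled step of kind 1 lowers the least label of a term by at most one, and steps of kinds 2 and 3 do not lower it. Evaluation never puts $\lceil\cdot\rceil$ inside a value. So evaluating $t^{m+k}$ reproduces $u$, with each value leaf $v$ replaced by a labelling of $v$ whose labels are all at least $m$.

Let $u_m$ be $u$ with each leaf $v$ replaced by $[\![v^m]\!]$. Then
$$u_m\le[\![t^{m+k}]\!]\lesssim(w)\,s .$$
By stability, $u\;\Phi L_m(w)\;\mathrm{tree}(s)$ for every $m$. By (H2) and (H1), $\mathrm{tree}(t)\;\Phi L(w)\;\mathrm{tree}(s)$.

If $[v]\,L(w)\,[v']$ at shape $\Box_j\sigma$, stability gives $v\;\Delta_jL_m(w)\;v'$ for all $m$. Hence $v\;\Delta_jL(w)\;v'$ by (H2).

If $\varphi\,L(w)\,\varphi'$ are abstractions and $P$ is a closed value, then
$$[\![(\varphi P)^m]\!]\le[\![\varphi^m]\!]P\lesssim(w)\,\varphi'P$$
for all $m$. So $\varphi P\,L(w)\,\varphi'P$, and their trees are $\Phi L(w)$-related by the first case.

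Thus the relation given by $L$ on values, and by $\Phi L$ on the trees of computations, is a simulation containing $L$. ∎

### 3.6 Soundness

For a closed relation $S$, let $\widehat S$ consist of the pairs of closed computations that follow from $S^\circ$ by one compatibility rule: the rule for application, either let, an operation, or a value regarded as a computation.

**Proposition 10.** *If $S\subseteq{\to^*};(F(S)\cup\widehat S);{\lesssim}$, then $S\subseteq{\lesssim}$.*

*Proof.* Call the right-hand side of the hypothesis $S'$. For typed closed labelled terms $a$ without atoms, we prove
$$|a|\;S'(w)\;s\quad\Longrightarrow\quad[\![a]\!]\lesssim(w)\,s\qquad\text{for all }s,w.$$
Taking $a=t^m$ and applying Lemma 9 then proves the proposition.

We use $\succ$-induction. When $a$ is a value, we treat it as a value first and as a computation afterwards. The main step is the following.

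**Claim.** *Suppose the root of $a$ binds $x$ in a body $t$ and has label $k$. If $|t|\;S^\circ(w)\;r$, then $B_k(x,[\![t]\!])\lesssim^\circ(w)\,r$.*

This is trivial for $k=0$. Let $k=n+1$, write $B=B_k(x,[\![t]\!])$, and fix a closed value $P$ and a number $m$. Lemma 8 gives a closed value $q$ with
$$q\simeq[\![q^n]\!]\simeq\mathrm{tr}_n[\![P^m]\!]\le P .$$
By (D3), $a\succ t[q^n/x]$. The erasure of $t[q^n/x]$ is $|t|[q/x]$, which is $S(w)$-related to $r[q/x]$. The induction hypothesis therefore gives the step at world $w$ in
$$
\begin{aligned}
[\![(B[P/x])^m]\!]&\le B\big[[\![P^m]\!]/x\big]\le[\![t]\!]\big[\mathrm{tr}_n[\![P^m]\!]/x\big]\\
&\simeq[\![t[q^n/x]]\!]\ \lesssim(w)\ r[q/x]\le r[P/x].
\end{aligned}
$$
Lemma 9 now gives $B[P/x]\lesssim(w)\,r[P/x]$, proving the claim.

We return to the induction. If $a=\lceil b\rceil_n$, use $[\![a]\!]\le[\![b]\!]$ and the hypothesis for $b$. Otherwise $a$ and $|a|$ have the same root constructor.

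Suppose that the initial $\to^*$ is nonempty, so $|a|\to t'\;S'(w)\;s$. After steps of kind 2, either $a$ is stuck, or it steps to some $b$ with $|b|=t'$. In the first case $[\![a]\!]\simeq\Omega$. In the second, $[\![a]\!]\simeq[\![b]\!]$ and the induction hypothesis applies.

By transitivity of $\lesssim$, it remains to treat pairs $(|a|,s)$ in $F(S)(w)$ or $\widehat S(w)$.

*Abstractions in $F(S)$.* Apply the claim.

*Boxes in $F(S)$.* Here $a=[v]$, $s=[v']$ and $|v|\;\Delta_jS(w)\;v'$. The induction hypothesis for $v$ holds for all right-hand terms and all worlds. Stability and monotonicity therefore give $[\![v]\!]\;\Delta_j({\lesssim})(w)\;v'$, as required.

*Computations in $F(S)$.* By Lemma 7 and König's lemma, labelled evaluation of $a$ produces a finite tree $u$. Put $\bot$ at its stuck leaves. Write $|u|$ and $[\![u]\!]$ for the results of erasing and realising its value leaves.

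Then $[\![a]\!]\simeq[\![u]\!]$, and $|u|$ is a prefix of $\mathrm{tree}(|a|)$. By (H1), $|u|\;\Phi S(w)\;\mathrm{tree}(s)$. The statement being proved is already known for every value leaf of $u$. Stability and monotonicity give $[\![u]\!]\;\Phi({\lesssim})(w)\;\mathrm{tree}(s)$. Hence $[\![a]\!]\lesssim(w)\,s$.

*Computations in $\widehat S$.* Each premise of the compatibility rule concerns a subterm as in (D2), the body of the root binder, or $a$ regarded as a value.

For the first kind, use the induction hypothesis, passing through $\Delta_g$ as in the box case when needed. For the second, use the claim. The third has already been treated. We obtain the same premises, at the same worlds, for the components of $[\![a]\!]$ and the relation $\lesssim^\circ$. Conclude by (H3). ∎

*Proof of Theorem B.* Substituting the same closed value on both sides preserves $R^\sharp$. This follows by induction on its rules, using stability for the premises in $\Delta_g$.

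Let $S_0$ consist of the closed pairs of $R^\sharp$, and put $S={\to^*};S_0$. Up to final compositions with $\lesssim$, a pair in $S_0$ comes from $R$ or from a compatibility rule. Pairs from $R$, and pairs from the rules for abstractions and boxes, lie in $F(S)$. Pairs from the other rules lie in $\widehat S$. Proposition 10 gives $R\subseteq S\subseteq{\lesssim}$. ∎

*Proof of Theorem A for call-by-value.* Work in the plain calculus. On computations, let $S$ consist of the closed pairs of $R^C$. On values, let it relate $\lambda x.M$ to $\lambda x.N$ when $M[P/x]\;R^C\,N[P/x]$ for all closed values $P$.

The value pairs lie in $F(S)$ by definition. A closed pair of $R^C$ lies in $R$, or is a pair of abstractions with related bodies, or is a pair of applications with related components. In the first two cases it lies in $F(S)$, and in the third it lies in $\widehat S$. Proposition 10 applies. ∎

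## 4. Limits of the results

Two features of the statements cannot be relaxed. The function clause must compare the instantiated bodies, as in [DG21, Appendix C], rather than the applications $\varphi P$ and $\varphi'P$. Also, similarity cannot be allowed on both sides of the context closure. With either change, $\{(\varphi,\varphi')\}$ would be a simulation up to context for any two closed abstractions of the same type.

For the lazy calculus we have proved soundness up to context, but not its combination with similarity on the right. Theorem B concerns the core type constructors of [DG21], so it does not treat sums or metric base types. It also does not cover may-nondeterminism, whose lifting fails (H2).

## References

- [Abr90] S. Abramsky. The lazy lambda calculus. In *Research Topics in Functional Programming*, 1990.
- [Bar84] H. Barendregt. *The Lambda Calculus: Its Syntax and Semantics*. North-Holland, 1984.
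- [BKV17] A. Bucciarelli, D. Kesner, D. Ventura. Non-idempotent intersection types for the lambda-calculus. *Logic Journal of the IGPL* 25, 2017.
- [BLP19] D. Biernacki, S. Lenglet, P. Polesiuk. Proving soundness of extensional normal-form bisimilarities. *LMCS* 15, 2019.
- [dC18] D. de Carvalho. Execution time of λ-terms via denotational semantics and intersection types. *MSCS* 28, 2018.
- [DG21] U. Dal Lago, F. Gavazzo. Modal reasoning = metric reasoning, via Lawvere (extended version). arXiv, March 2021.
- [DGL17] U. Dal Lago, F. Gavazzo, P. B. Levy. Effectful applicative bisimilarity: monads, relators, and Howe's method. *LICS*, 2017.
- [How96] D. Howe. Proving congruence of bisimulation in functional programming languages. *Information and Computation* 124, 1996.
- [KM14] R. Kavanagh, J.-M. Madiot. On coupled logical bisimulation for the λ-calculus. arXiv:1410.2833.
- [Las98a] S. B. Lassen. Relational reasoning about contexts. In *Higher Order Operational Techniques in Semantics*, 1998.
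- [Las98b] S. B. Lassen. *Relational Reasoning about Functions and Nondeterminism*. PhD thesis, Aarhus, 1998.
- [Las99] S. B. Lassen. Bisimulation in untyped lambda calculus: Böhm trees and bisimulation up to context. *MFPS*, 1999.
- [MPS21] J.-M. Madiot, D. Pous, D. Sangiorgi. Modular coinduction up-to for higher-order languages via first-order transition systems. *LMCS* 17(3), 2021.
- [MST96] I. Mason, S. Smith, C. Talcott. From operational semantics to domain theory. *Information and Computation* 128, 1996.
- [Pit11] A. M. Pitts. Howe's method for higher-order languages. In *Advanced Topics in Bisimulation and Coinduction*, 2011.
- [SKS07] D. Sangiorgi, N. Kobayashi, E. Sumii. Environmental bisimulations for higher-order languages. *LICS*, 2007.
- [Tai67] W. W. Tait. Intensional interpretations of functionals of finite type I. *Journal of Symbolic Logic* 32, 1967.
- [Urb25] H. Urbat. Higher-order behavioural conformances via fibrations. arXiv:2507.18509.
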